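\documentclass[journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{euscript}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\DeclareMathOperator{\E}{\mathsf{E}}
\newcommand{\CC}{\mathfrak{C}}
\newcommand{\Cr}{\mathscr{C}}
\newcommand{\Zr}{\mathscr{Z}}
\newcommand{\Qc}{\mathcal{Q}}

\begin{document}
\title{A Short Proof that Superposition Coding is Almost Always Optimal for the Poisson Broadcast Channel}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kim, Nachman, and El Gamal showed that superposition coding achieves the capacity region of the continuous-time Poisson broadcast channel for all but a vanishing fraction of the channel parameters. This paper gives a short proof of their result, with the same thresholds and the same explicit regions. After normalization, the mutual information at one receiver is a concave function of the mutual information at the other. Jensen's inequality then evaluates the outer bound in closed form, and the less noisy, more capable, and effectively less noisy cases all follow. The proof also shows that a binary auxiliary random variable suffices in the more capable case, where the original result uses a ternary one.
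\end{abstract}

\section{Introduction}
The continuous-time Poisson channel describes an optical link whose receiver counts photons. Kabanov~\cite{Kabanov} and Davis~\cite{Davis} computed its capacity by martingale methods, and Wyner~\cite{Wyner} recovered it through a reduction to a binary memoryless channel. Lapidoth, Telatar, and Urbanke~\cite{LTU} carried this reduction over to two receivers and solved the degraded case. Kim, Nachman, and El Gamal~\cite{KNE} then proved that superposition coding remains optimal on a much larger set of parameters, on which one receiver is less noisy, more capable, or effectively less noisy than the other. Shende and Wagner~\cite{SW} later rederived the more capable capacity region using stochastic calculus.

In the 2-receiver Poisson broadcast channel (P-BC), the sender chooses a waveform $X(t)\in[0,1]$, and receiver $i=1,2$ observes a Poisson process $Y_i$ of intensity $A_i(X(t)+s_i)$, where $A_i$ is a gain and $s_i\ge0$ is a dark noise level. Each receiver wants its own independent message. We denote the capacity region by $\Cr$. Rates are nonnegative and are measured in nats per unit time, and $\bar x=1-x$.

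Our starting point is the same as in~\cite{KNE}. The \emph{binary P-BC} is the memoryless channel with input $x\in\{0,1\}$ and binary outputs, used once per time slot of length $\Delta$, in which output $i$ equals $1$ with probability $A_i(x+s_i)\Delta+O(\Delta^2)$. By the reduction of~\cite{Wyner,LTU}, a rate pair belongs to $\Cr$ if and only if it is a limit, as $\Delta\to0$, of rate pairs achievable on the binary P-BC.

In this paper we give a simpler proof of the main result of~\cite{KNE}, namely its Theorems 1 and 2 and the conclusion that they cover almost all channels. The original proof computes two families of concave envelopes and compares regions through their supporting lines. It then needs a uniqueness argument to show that the claimed region is convex, and a further derivative computation for each direction of the effectively less noisy case. We replace these steps with one application of Jensen's inequality (Lemma~\ref{lem:gerber}), which lets us write down a superposition code for any given rate pair in the outer bound (Lemma~\ref{lem:code}). A reflection of the input handles both orderings of the receivers at once. Besides the reduction above, we import only the standard inner and outer bounds, which~\cite{KNE} also uses.

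Lemma~\ref{lem:gerber} is modeled on Mrs.\ Gerber's lemma of Wyner and Ziv~\cite{WZ}. Optimizing one conditional entropy while holding another fixed is the method of Witsenhausen and Wyner~\cite{WW}, which Xie, Courtade, and Wesel~\cite{XCW} developed for degraded broadcast channels, including broadcast Z channels. Two-point extremizers of the kind we obtain are familiar from the theory of Chebyshev systems~\cite{KS}. From~\cite{KNE} we take the idea of restricting the input mean to one side of the weaker receiver's optimal input. Quotients by $q$ and $1-q$ also appear there, as a means of locating the envelopes.

Section~\ref{sec:bounds} records the two bounds and the channel orderings. Sections~\ref{sec:lnmc} and~\ref{sec:eff} prove the two capacity theorems, and Section~\ref{sec:avg} adds an average power constraint. Section~\ref{sec:final} comments on the scope of the argument.

\section{Superposition coding inner bound and UV outer bound}\label{sec:bounds}
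On a discrete memoryless broadcast channel, superposition coding~\cite{Cover,Bergmans,EK} achieves every rate pair with
\[
R_1\le I(X;Y_1|U),\qquad R_2\le I(U;Y_2),\qquad R_1+R_2\le I(X;Y_1)
\]
for some pmf $p(u,x)$. By the UV outer bound~\cite{NE}, every achievable pair satisfies
\[
R_2\le I(U;Y_2),\qquad R_1+R_2\le I(U;Y_2)+I(X;Y_1|U),\qquad R_1+R_2\le I(V;Y_1)+I(X;Y_2|V)
\]
for some pmf $p(u,v,x)$. Both statements also hold with the receivers exchanged.

Apply these bounds to the binary P-BC. For bounded $\ell\ge0$, the binary entropy function satisfies $H(\Delta\ell)=-\Delta\ell\log\ell+\Delta\ell(1-\log\Delta)+O(\Delta^2)$, and the term linear in $\ell$ cancels from a mutual information. So for $X\sim\mathrm{Bern}(q)$, the quantity $I(X;Y_i)/\Delta$ converges, uniformly in $q$, to
\[
I_i(q)=A_i\big(q(1+s_i)\log(1+s_i)+\bar q\,s_i\log s_i-(q+s_i)\log(q+s_i)\big).
\]
This function vanishes at $0$ and $1$, has second derivative $-A_i/(q+s_i)$, and is maximized at $q_i=(1+s_i)^{1+s_i}/(e\,s_i^{s_i})-s_i\in(0,1)$.

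Put $P=\mathsf{P}\{X=1|U\}$ and $Q=\mathsf{P}\{X=1|V\}$, and let $\Delta\to0$. The inner bound says that, for every finitely valued $P\in[0,1]$ with mean $p$, the region $\Cr$ contains all pairs with
\begin{equation}\label{inner}
R_1\le \E I_1(P),\qquad R_2\le I_2(p)-\E I_2(P),\qquad R_1+R_2\le I_1(p).
\end{equation}
For the outer bound, pass to a subsequence along which the laws of $P$ and $Q$ converge weakly. It follows that every pair in $\Cr$ satisfies
\begin{align}
R_2&\le I_2(p)-\E I_2(P),\qquad R_1+R_2\le I_2(p)+\E[I_1(P)-I_2(P)],\label{outerP}\\
R_1+R_2&\le I_1(p)+\E[I_2(Q)-I_1(Q)]\label{outerQ}
\end{align}
for some random variables $P,Q\in[0,1]$ with a common mean $p$.

The following orderings are the ones used in~\cite{KNE}. The first two adapt those of K\"orner and Marton~\cite{KM},\footnote{They refer to the binary reduction. The orderings defined directly on waveform inputs are different~\cite{SW}.} and the third extends an idea of Nair~\cite{Nair}. We write $\CC[h](q)=\max\{\E h(P)\colon P\in[0,1],\ \E P=q\}$ for the upper concave envelope of a continuous function $h$.

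\begin{definition}\label{def}
Receiver $Y_1$ is \emph{less noisy} than $Y_2$ if $I_1-I_2$ is concave, and \emph{more capable} than $Y_2$ if $I_1\ge I_2$. It is \emph{effectively less noisy} than $Y_2$ if $\CC[I_1-I_2]=I_1-I_2$ on some set $\Qc\subseteq[0,1]$ that contains, for each $\lambda\in[0,1]$, a maximizer of $I_2+\CC[\lambda I_1-I_2]$. The reverse orderings are defined by exchanging the indices.
\end{definition}

\section{Less noisy and more capable P-BC}\label{sec:lnmc}
By renaming the receivers and rescaling time, we may take $s_1\le s_2$, $A_1=\alpha$, and $A_2=1$. If $\alpha=0$, then $\Cr=\{0\}\times[0,I_2(q_2)]$ and all the claims below are immediate, so we assume $\alpha>0$. The thresholds of~\cite{KNE} are
\[
\alpha_1=\frac{1+s_1}{1+s_2},\qquad
\alpha_2=\frac{1-s_2\log(1+1/s_2)}{1-s_1\log(1+1/s_1)},\qquad
\alpha_3=\frac{(1+s_2)\log(1+1/s_2)-1}{(1+s_1)\log(1+1/s_1)-1},\qquad
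\alpha_4=\frac{s_1}{s_2}.
\]
We also use, for $0<q<1$, the functions
\[
g_1(q)=\frac{(1+s_2)\log\frac{1+s_2}{q+s_2}-\bar q}{(1+s_1)\log\frac{1+s_1}{q+s_1}-\bar q},\qquad
g_2(q)=\frac{q-s_2\log(1+q/s_2)}{q-s_1\log(1+q/s_1)}.
\]
All six ratios equal $1$ when $s_1=s_2$. When $0=s_1<s_2$, they are read as limits.

Let $a$ label the receiver that decodes both messages and $b$ the other receiver. There are two cases:
\begin{align*}
\text{Case A:}&\quad (R_a,R_b)=(R_1,R_2),\quad I_a(q)=I_1(q),\quad I_b(q)=I_2(q);\\
\text{Case B:}&\quad (R_a,R_b)=(R_2,R_1),\quad I_a(q)=I_2(\bar q),\quad I_b(q)=I_1(\bar q).
\end{align*}
The reflection $q\mapsto\bar q$ preserves the form of~\eqref{inner}--\eqref{outerQ} and of Definition~\ref{def}, so in both cases we may use them with $(a,b)$ in place of $(1,2)$. The reason for reflecting is that
\begin{equation}\label{rho}
\rho(q)=\frac{I_a''(q)}{I_b''(q)}=
\begin{cases}
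\alpha(q+s_2)/(q+s_1)&\text{in Case A},\\
\alpha^{-1}(\bar q+s_1)/(\bar q+s_2)&\text{in Case B}
\end{cases}
\end{equation}
is then \emph{nonincreasing in both cases}. The next lemma, proved in Appendix~\ref{app:gerber}, draws the consequence that we need.

\begin{lemma}\label{lem:gerber}
Let $f_a(q)=I_a(q)/\bar q$ and $f_b(q)=I_b(q)/\bar q$ for $0\le q<1$.
\begin{enumerate}
\item[1.] The function $f_b$ is strictly increasing, and $\psi=f_a\circ f_b^{-1}$ is concave with $\psi(0)=0$. For $0<q<1$, the slope $\gamma(q)=\psi'(f_b(q))$ equals $\alpha/g_1(q)$ in Case A and $g_2(\bar q)/\alpha$ in Case B.
\item[2.] Let $0\le p\le1$ and $0\le y\le I_b(p)$. Among random variables $P\in[0,1]$ with $\E P=p$ and $\E I_b(P)=y$, the largest value of $\E I_a(P)$ is
\[
\Phi(p,y)=\bar p\,\psi(y/\bar p),\qquad\text{where }\Phi(1,0)=0.
\]
It is attained by a $P$ that equals some $p_0$ with probability $\beta$ and equals $1$ otherwise.
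\end{enumerate}
\end{lemma}

Note that $\gamma(q)$ and $\psi(z)/z$ are nonincreasing, since $\psi$ is concave and $\psi(0)=0$. Define
\[
\Sigma(p,y)=I_b(p)-y+\Phi(p,y).
\]
This function is concave in $y$, and $\Sigma(p,I_b(p))=I_a(p)$. Taking $y=\E I_b(P)$ in~\eqref{outerP}, we see from Lemma~\ref{lem:gerber} that every pair in $\Cr$ satisfies
\begin{equation}\label{star}
R_b\le I_b(p)-y,\qquad R_a+R_b\le\Sigma(p,y)
\end{equation}
for some $p\in[0,1]$ and $y\in[0,I_b(p)]$.

Let $\Zr$ be the set of rate pairs such that, for some $\beta,p_0\in[0,1]$,
\[
R_a\le\beta I_a(p_0),\qquad R_b\le I_b(\beta p_0+\bar\beta)-\beta I_b(p_0).
\]
Define $\Zr^*\subseteq\Zr$ by adding the constraint $R_a+R_b\le I_a(\beta p_0+\bar\beta)$. This is the inner bound~\eqref{inner} for a two-point $P$ as in Lemma~\ref{lem:gerber}, that is, for a Z-channel from $U$ to $X$. Hence $\Zr^*\subseteq\Cr$.

\begin{lemma}\label{lem:code}
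If a rate pair satisfies~\eqref{star} and $R_a+R_b\le I_a(p)$ for the same $p$, then it belongs to $\Zr^*$.
\end{lemma}
\begin{proof}
The point $y'=I_b(p)-R_b$ lies in $[y,I_b(p)]$. The concave function $\Sigma(p,\cdot)$ is at least $R_a+R_b$ at both ends of this interval, so
\[
R_a+R_b\le\Sigma(p,y')=R_b+\Phi(p,y').
\]
The two-point $P$ that attains $\Phi(p,y')$ therefore has $\beta I_a(p_0)\ge R_a$, $I_b(p)-\beta I_b(p_0)=R_b$, and $\beta p_0+\bar\beta=p$.
\end{proof}

We can now prove the first capacity theorem.

\begin{theorem}[{cf.~\cite[Theorem 1]{KNE}}]\label{thm:lnmc}
Let $s_1\le s_2$.
\begin{enumerate}
\item[1.] $Y_1$ is less noisy than $Y_2$ if and only if $\alpha\ge\alpha_1$. In that case $\Cr$ consists of the pairs such that, for some $\beta,p_0\in[0,1]$,
\begin{equation}\label{Z1}
R_1\le\beta I_1(p_0),\qquad R_2\le I_2(\beta p_0+\bar\beta)-\beta I_2(p_0).
\end{equation}
\item[2.] $Y_1$ is more capable than $Y_2$ if and only if $\alpha\ge\alpha_2$. In that case $\Cr$ is given by~\eqref{Z1} together with $R_1+R_2\le I_1(\beta p_0+\bar\beta)$. It also equals the union of the regions~\eqref{inner} over all $P$ with at most three values.
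\item[3.] $Y_2$ is less noisy than $Y_1$ if and only if $\alpha\le\alpha_4$. In that case $\Cr$ consists of the pairs such that, for some $\beta,p_0\in[0,1]$,
\begin{equation}\label{Z2}
R_1\le I_1(\beta p_0)-\beta I_1(p_0),\qquad R_2\le\beta I_2(p_0).
\end{equation}
\item[4.] $Y_2$ is more capable than $Y_1$ if and only if $\alpha\le\alpha_3$. In that case $\Cr$ is given by~\eqref{Z2} together with $R_1+R_2\le I_2(\beta p_0)$. It also equals the union of the regions~\eqref{inner}, with the indices exchanged, over all $P$ with at most three values.
\end{enumerate}
\end{theorem}

The three-valued descriptions in parts 2 and 4 are the ones given in~\cite{KNE}.\footnote{In part 4 of that theorem, the term $\beta_2I_1(p_2)$ in the bound on $R_2$ is a misprint for $\beta_2I_2(p_2)$.} Observe that $\Zr$ is the region~\eqref{Z1} in Case A and, after $p_0$ is replaced by $\bar p_0$, the region~\eqref{Z2} in Case B.

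\begin{proof}[Proof of Theorem~\ref{thm:lnmc}]
We begin with the thresholds. The function $I_a-I_b$ is concave exactly when $\rho\ge1$ on $(0,1)$. As $\rho$ is nonincreasing, this means $\lim_{q\to1}\rho(q)\ge1$. By~\eqref{rho}, the limit is $\alpha/\alpha_1$ in Case A and $\alpha_4/\alpha$ in Case B.

The ratio $I_a/I_b=\psi(f_b)/f_b$ is also nonincreasing, so $I_a\ge I_b$ exactly when its limit at $q=1$ is at least $1$. By l'H\^opital's rule, the limit is $I_1'(1)/I_2'(1)=\alpha/\alpha_2$ in Case A and $\lim_{q\to0}I_2'(q)/I_1'(q)=\alpha_3/\alpha$ in Case B.

Now suppose that $I_a\ge I_b$. Then~\eqref{outerQ} gives $R_a+R_b\le I_a(p)$, as in El Gamal's converse for more capable channels~\cite{EG}. Lemma~\ref{lem:code} yields $\Cr=\Zr^*$. The three-valued region lies between $\Zr^*$ and $\Cr$, so it equals both. This proves parts 2 and 4.

If $I_a-I_b$ is concave, then it is nonnegative because it vanishes at $0$ and $1$, so again $\Cr=\Zr^*$. Concavity also gives $\beta(I_a-I_b)(p_0)\le(I_a-I_b)(\beta p_0+\bar\beta)$, which makes the sum constraint in $\Zr^*$ redundant. Thus $\Cr=\Zr$, proving parts 1 and 3.
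\end{proof}

\section{Effectively less noisy P-BC}\label{sec:eff}
The remaining two thresholds of~\cite{KNE} are $\alpha_{12}=g_1(q_2)$ and $\alpha_{23}=g_2(q_1)$.

\begin{theorem}[{cf.~\cite[Theorem 2]{KNE}}]\label{thm:eff}
Let $s_1\le s_2$.
\begin{enumerate}
\item[1.] $Y_1$ is effectively less noisy than $Y_2$ if and only if $\alpha\ge\alpha_{12}$. In that case $\Cr$ is given by~\eqref{Z1}.
\item[2.] $Y_2$ is effectively less noisy than $Y_1$ if and only if $\alpha\le\alpha_{23}$. In that case $\Cr$ is given by~\eqref{Z2}.
\end{enumerate}
\end{theorem}

This theorem covers channels that Theorem~\ref{thm:lnmc} does not. For example, if $0=s_1<s_2$, then $\alpha_3=0$ while $\alpha_{23}$ and $\alpha_2$ are positive. So for small $\alpha>0$, part 2 applies although neither receiver is more capable.

\begin{proof}[Proof of Theorem~\ref{thm:eff}]
Let $q_b$ be the maximizer of $I_b$, which is $q_2$ in Case A and $\bar q_1$ in Case B. By Lemma~\ref{lem:gerber}, the condition on $\alpha$ in both parts reads $\gamma(q_b)\ge1$. We make two observations.
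\begin{enumerate}
\item[(i)] If $p>q_b$ and $0\le y\le I_b(p)$, then $I_b(p)\le I_b(q_b)$ and $\Phi(p,y)\le\Phi(q_b,y)$. The second inequality is trivial for $y=0$. For $y>0$, it holds because $\Phi(p,y)=y\,\psi(z)/z$ with $z=y/\bar p$, and $\psi(z)/z$ is nonincreasing.
\item[(ii)] For $0<p<1$, we have $\max_y\Sigma(p,y)=I_a(p)$ if and only if $\gamma(p)\ge1$. Indeed, the concave function $\Sigma(p,\cdot)$ has value $I_a(p)$ and slope $\gamma(p)-1$ at its right endpoint $y=I_b(p)$.
\end{enumerate}
Assume that $\gamma(q_b)\ge1$. Since $\gamma$ is nonincreasing and the case $p=0$ is trivial, (ii) gives
\begin{equation}\label{left}
\max_y\Sigma(p,y)=I_a(p)\qquad\text{for all }p\le q_b.
\end{equation}

Take any rate pair satisfying~\eqref{star}. By (i), we may assume that $p\le q_b$. Then $R_a+R_b\le I_a(p)$ by~\eqref{left}, and the pair lies in $\Zr^*$ by Lemma~\ref{lem:code}. Every pair in $\Cr$ satisfies~\eqref{star}. So does every pair in $\Zr$, by Lemma~\ref{lem:gerber} with $p=\beta p_0+\bar\beta$ and $y=\beta I_b(p_0)$. Both sets contain $\Zr^*$, so $\Cr=\Zr^*=\Zr$.

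It remains to check Definition~\ref{def}. For $\lambda\ge0$, Lemma~\ref{lem:gerber} gives
\[
I_b(p)+\CC[\lambda I_a-I_b](p)=\max_{0\le y\le I_b(p)}\big(I_b(p)-y+\lambda\Phi(p,y)\big).
\]
By (i), this has a maximizer in $\Qc=[0,q_b]$. For $\lambda=1$ it equals $\max_y\Sigma(p,y)$, so~\eqref{left} says that $\CC[I_a-I_b]=I_a-I_b$ on $\Qc$. Conversely, for $\lambda=0$ it equals $I_b(p)$. Any set $\Qc$ as in Definition~\ref{def} must therefore contain $q_b$, and then (ii) forces $\gamma(q_b)\ge1$.
\end{proof}

Superposition coding is thus optimal whenever $\alpha\le\alpha_{23}$ or $\alpha\ge\alpha_2$. The sense in which it is almost always optimal is the following, proved in Appendix~\ref{app:volume}.

\begin{corollary}\label{cor}
For $L,k>0$, superposition coding is optimal on a fraction at least $1-1/(2L)$ of the box of parameters $(\alpha,s_1,s_2)\in[0,1]\times[0,L]\times[0,kL]$. In particular, this fraction tends to $1$ as $L\to\infty$.
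\end{corollary}

\section{Average power constraint}\label{sec:avg}
Suppose that the time average of $X(t)$ may not exceed $\sigma\in(0,1]$. Following~\cite{KNE}, the maximizers in Definition~\ref{def} are then taken over $q\in[0,\sigma]$. The corresponding result of~\cite{KNE} needs no new argument.

\begin{theorem}[{cf.~\cite[Theorem 3]{KNE}}]
Let $s_1\le s_2$. Under the average power constraint, $Y_1$ is effectively less noisy than $Y_2$ if $\alpha\ge g_1(\min\{\sigma,q_2\})$, and $Y_2$ is effectively less noisy than $Y_1$ if $\alpha\le g_2(\min\{\sigma,q_1\})$.
\end{theorem}
\begin{proof}
The allowed means $p$ form the interval $[0,\sigma]$ in Case A and $[\bar\sigma,1]$ in Case B. Let $q_b$ maximize $I_b$ on this interval, so that $q_b=\min\{\sigma,q_2\}$ or $q_b=1-\min\{\sigma,q_1\}$, respectively. The hypothesis again reads $\gamma(q_b)\ge1$. Observations (i) and (ii) and the last paragraph of the proof of Theorem~\ref{thm:eff} apply unchanged to the allowed means.
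\end{proof}

\section{Final remarks}\label{sec:final}
The orderings that make superposition coding optimal turn out to be conditions on three monotone functions. Receiver $a$ is less noisy when $\rho\ge1$ at the right endpoint, more capable when $I_a/I_b\ge1$ at the right endpoint, and effectively less noisy when $\gamma\ge1$ at $q_b$. All three are monotone because the ratio in~\eqref{rho} is.

The paper~\cite{KNE} also orders the six thresholds, partly by computer, and compares inner and outer bounds numerically for $\alpha_{23}<\alpha<\alpha_2$. Our proofs use neither of these findings, and we do not revisit them. We make no claim about the capacity region in that interval.

\begin{thebibliography}{99}
\bibitem{Kabanov} Y. M. Kabanov, ``The capacity of a channel of the Poisson type,'' \emph{Theory Probab. Appl.}, vol. 23, pp. 143--147, 1978.
\bibitem{Davis} M. H. A. Davis, ``Capacity and cutoff rate for Poisson-type channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 26, no. 6, pp. 710--715, 1980.
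\bibitem{Wyner} A. D. Wyner, ``Capacity and error exponent for the direct detection photon channel, Parts I and II,'' \emph{IEEE Trans. Inf. Theory}, vol. 34, no. 6, pp. 1449--1471, 1988.
\bibitem{LTU} A. Lapidoth, \.I. E. Telatar, and R. Urbanke, ``On wide-band broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 49, no. 12, pp. 3250--3258, 2003.
\bibitem{KNE} H. Kim, B. Nachman, and A. El Gamal, ``Superposition coding is almost always optimal for the Poisson broadcast channel,'' arXiv:1508.04228, 2015.
\bibitem{SW} N. V. Shende and A. B. Wagner, ``The stochastic-calculus approach to multi-receiver Poisson channels,'' arXiv:1708.04258, 2017.
\bibitem{WZ} A. D. Wyner and J. Ziv, ``A theorem on the entropy of certain binary sequences and applications: Part I,'' \emph{IEEE Trans. Inf. Theory}, vol. 19, no. 6, pp. 769--772, 1973.
\bibitem{WW} H. S. Witsenhausen and A. D. Wyner, ``A conditional entropy bound for a pair of discrete random variables,'' \emph{IEEE Trans. Inf. Theory}, vol. 21, no. 5, pp. 493--501, 1975.
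\bibitem{XCW} B. Xie, T. Courtade, and R. D. Wesel, ``Optimal encoding schemes for several classes of discrete degraded broadcast channels,'' arXiv:0811.4162, 2008.
\bibitem{KS} S. Karlin and W. J. Studden, \emph{Tchebycheff Systems: With Applications in Analysis and Statistics}. Interscience, 1966.
\bibitem{Cover} T. M. Cover, ``Broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 18, no. 1, pp. 2--14, 1972.
\bibitem{Bergmans} P. P. Bergmans, ``Random coding theorem for broadcast channels with degraded components,'' \emph{IEEE Trans. Inf. Theory}, vol. 19, no. 2, pp. 197--207, 1973.
\bibitem{EK} A. El Gamal and Y.-H. Kim, \emph{Network Information Theory}. Cambridge University Press, 2011.
\bibitem{NE} C. Nair and A. El Gamal, ``An outer bound to the capacity region of the broadcast channel,'' \emph{IEEE Trans. Inf. Theory}, vol. 53, no. 1, pp. 350--355, 2007.
\bibitem{KM} J. K\"orner and K. Marton, ``Comparison of two noisy channels,'' in \emph{Topics in Information Theory (Keszthely, 1975)}. North-Holland, 1977, pp. 411--423.
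\bibitem{Nair} C. Nair, ``Capacity regions of two new classes of 2-receiver broadcast channels,'' arXiv:0901.0595, 2009.
\bibitem{EG} A. El Gamal, ``The capacity of a class of broadcast channels,'' \emph{IEEE Trans. Inf. Theory}, vol. 25, no. 2, pp. 166--169, 1979.
\end{thebibliography}

\appendices
\section{Proof of Lemma~\ref{lem:gerber}}\label{app:gerber}
\begin{enumerate}
\item[1.] For $j\in\{a,b\}$, the function $\bar q^{\,2}f_j'(q)=I_j(q)+\bar qI_j'(q)$ has derivative $\bar qI_j''(q)$ and tends to $0$ as $q\to1$. Hence
\[
\bar q^{\,2}f_j'(q)=\int_q^1\bar x\,|I_j''(x)|\,dx>0 .
\]
So $f_b$ is strictly increasing, $\psi$ is continuous with $\psi(0)=0$, and
\[
\gamma(q)=\frac{f_a'(q)}{f_b'(q)}=\frac{\int_q^1\rho(x)\,\bar x\,|I_b''(x)|\,dx}{\int_q^1\bar x\,|I_b''(x)|\,dx}
\]
is a weighted average of $\rho$ over $[q,1]$. Increasing $q$ discards the points at which $\rho$ is largest. Therefore $\gamma$ is nonincreasing and $\psi$ is concave. The stated values of $\gamma$ come from
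\[
\int_q^1\frac{\bar x\,dx}{x+s}=(1+s)\log\frac{1+s}{q+s}-\bar q,\qquad
\int_q^1\frac{\bar x\,dx}{\bar x+s}=\bar q-s\log\Big(1+\frac{\bar q}{s}\Big).
\]

\item[2.] If $p=1$, then $P=1$ and the claim holds with $\beta=0$. Let $p<1$. The weights $\bar P/\bar p$ have mean $1$ and vanish on $\{P=1\}$, as do $I_a(P)$ and $I_b(P)$. Taking expectations over $\{P<1\}$, Jensen's inequality gives
\[
\E I_a(P)=\bar p\,\E\Big[\frac{\bar P}{\bar p}\,\psi(f_b(P))\Big]
\le\bar p\,\psi\Big(\E\Big[\frac{\bar P}{\bar p}\,f_b(P)\Big]\Big)=\bar p\,\psi(y/\bar p).
\]
For equality, note that $0\le y/\bar p\le f_b(p)$, so $y/\bar p=f_b(p_0)$ for some $p_0\in[0,p]$. Let $P=p_0$ with probability $\beta=\bar p/\bar p_0$, and $P=1$ otherwise. Then $\E P=p$, $\E I_b(P)=\bar pf_b(p_0)=y$, and $\E I_a(P)=\bar pf_a(p_0)=\Phi(p,y)$.\qed
\end{enumerate}

\section{Proof of Corollary~\ref{cor}}\label{app:volume}
If $s_1>s_2$ and $\alpha\le1$, then $I_2-I_1$ is concave, and Theorem~\ref{thm:lnmc} applies after the receivers are renamed. If $s_1\le s_2$, the theorem applies unless $\alpha_4<\alpha<\alpha_1$. The uncovered part of the box thus has volume at most
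\[
\int_0^{kL}\!\!\int_0^{s_2}\Big(\frac{1+s_1}{1+s_2}-\frac{s_1}{s_2}\Big)\,ds_1\,ds_2
=\int_0^{kL}\frac{s_2}{2(1+s_2)}\,ds_2\le\frac{kL}{2},
\]
while the box has volume $kL^2$.\qed

\end{document}
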